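# HITTING TIMES FOR INCREASING PATTERNS IN THE ASYMMETRIC EXCLUSION PROCESS ON $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

We study a finite-range exclusion process with nonzero drift, in equilibrium at a density $\rho\ne1/2$, and the hitting time $\tau$ of an increasing local pattern. In dimension $d\ge3$ we prove, for every such pattern, that $P(\tau>t)=ce^{-\lambda t}(1+O(e^{-\gamma t}))$, that the Yaglom limit exists, and that the conditioned trajectories converge. In dimensions 1 and 2 the same holds for all sufficiently rare patterns. For $d\ge3$ we also obtain a large deviation principle for occupation times, with a real analytic free energy. The proofs rest on a spectral gap in a weighted space.

**1. Introduction.** Let $p$ be a probability on $\mathbb Z^d\setminus\{0\}$ whose support is finite and generates the group $\mathbb Z^d$. The exclusion process $\{\eta_t,t\ge0\}$ on $\Omega:=\{0,1\}^{\mathbb Z^d}$ has generator
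$$\mathcal Lf=\sum_{x,y}c_{x,y}\,(f^{x,y}-f),\qquad c_{x,y}(\eta):=p(y-x)\eta(x)(1-\eta(y)),$$
where $f^{x,y}$ is $f$ composed with the exchange of $\eta(x)$ and $\eta(y)$ (see [15]). The Bernoulli product measures $\nu_\rho$, $\rho\in\,]0,1[$, are invariant. The dual $\mathcal L^*$ in $L^2(\nu_\rho)$ corresponds to the jump law $p(-\,\cdot)$.

An *increasing pattern* is an event $\mathcal A\ne\emptyset,\Omega$ that depends on a finite set $\Lambda$ of sites and is preserved when particles are added. The basic example is a density fluctuation $\{\sum_{x\in\Lambda}\eta(x)\ge k\}$. Let $\tau:=\inf\{t\ge0:\eta_t\in\mathcal A\}$, and let $T_t(\nu_\rho)$ be the law of $\eta_t$ under $P_{\nu_\rho}(\cdot\,|\,\tau>t)$. By the FKG inequality, the rate
$$\lambda:=-\lim_{t\to\infty}\frac1t\log P_{\nu_\rho}(\tau>t)\tag{1.1}$$
exists. Two questions drive the subject. Is the tail of $\tau$ purely exponential? Does $T_t(\nu_\rho)$ have a limit, the *Yaglom limit*?

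For the symmetric process, Asselah and Dai Pra [3] constructed quasi-stationary measures, that is, fixed points of $T_t$. Asselah and Ferrari [5] answered both questions for $d\ge5$ and the pattern $\{\eta(0)=1\}$. Asselah and Dai Pra [4] then gave a monotonicity argument, which also covers a two-site pattern when one bond is accelerated.

For asymmetric systems the questions were posed by Asselah and Castell [2]. For exclusion in $d\ge3$, they showed that $\lambda>0$ and obtained quasi-stationary measures as subsequential Cesàro limits. Their sharper estimates, like those of [1], concern zero-range processes. Exact asymptotics and the Yaglom limit were obtained in [6] for independent walks, in $d\ge3$ and at small density. In those two models an added particle follows the path of a random walk, whatever the other particles do. Asymmetric exclusion has neither this property nor self-adjointness, and to our knowledge both questions have remained open for it.

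We assume throughout that the characteristic velocity does not vanish:
$$v:=(1-2\rho)\sum_z z\,p(z)\ne0.\tag{1.2}$$
Totally asymmetric jumps are allowed.

THEOREM 1.1. *Let $d\ge3$ and let $\mathcal A$ be any increasing pattern. Then $\lambda>0$, and there is $\gamma>0$ for which the following hold.*

(i) *There is $c\in\,]0,1]$ such that*
$$P_{\nu_\rho}(\tau>t)=c\,e^{-\lambda t}\big(1+O(e^{-\gamma t})\big).$$

(ii) *The Yaglom limit $\mu_\rho$ exists, and for every local function $\varphi$,*
$$\int\varphi\,dT_t(\nu_\rho)=\int\varphi\,d\mu_\rho+O(e^{-\gamma t}).$$
*The measure $\mu_\rho$ is quasi-stationary, and $P_{\mu_\rho}(\tau>t)=e^{-\lambda t}$.*

(iii) *There is a stationary process $\{\hat\eta_s\}$ such that, for local $\varphi_0,\dots,\varphi_k$ and $0=s_0<\dots<s_k$,*
$$E_{\nu_\rho}\Big[\prod_j\varphi_j(\eta_{a+s_j})\,\Big|\,\tau>t\Big]=E\Big[\prod_j\varphi_j(\hat\eta_{s_j})\Big]+O\big(e^{-\gamma\min(a,t-a)}\big),$$
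*uniformly in $0\le a\le t-s_k$.*

In low dimensions we treat rare patterns.

THEOREM 1.2. *Let $d\le2$. There is $\varepsilon_0>0$, depending only on $p$ and on a positive lower bound for $|1-2\rho|$, such that the conclusions of Theorem 1.1 hold whenever $|\Lambda|\,\nu_\rho(\mathcal A)\le\varepsilon_0$.*

This covers every fixed pattern at small density. At every $\rho\neq1/2$, it covers the fluctuations $\{\sum_\Lambda\eta(x)\ge\rho'|\Lambda|\}$ with $\rho<\rho'\le 1$ and $|\Lambda|$ large. For the symmetric process, in contrast, $\lambda=0$ when $d\le2$ [3].

The same argument applies to occupation times, whose large deviations were found by Landim [12] in the symmetric case.

THEOREM 1.3. *Let $d\ge3$ and let $V$ be an increasing local function, for instance $V(\eta)=\eta(0)$. There are real analytic functions $\Phi$ and $c>0$ on $\mathbb R$ such that, for each $\beta\in\mathbb R$ and some $\gamma=\gamma(\beta)>0$,*
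$$E_{\nu_\rho}\exp\Big(\beta\int_0^tV(\eta_s)\,ds\Big)=c(\beta)\,e^{t\Phi(\beta)}\big(1+O(e^{-\gamma t})\big).\tag{1.3}$$
*Consequently $t^{-1}\int_0^tV(\eta_s)\,ds$ satisfies a large deviation principle at speed $t$. The rate function is the Legendre transform of $\Phi$, and it is strictly convex where it is finite. For $d\le2$, (1.3) and the analyticity hold for $\beta$ near $0$.*

REMARK 1.4. We do not treat the case $v=0$, nor arbitrary patterns in $d\le2$. We make no claim about uniqueness or absolute continuity of quasi-stationary measures. The proofs need neither.

The idea is as follows. When a function is expanded in the Fourier–Walsh basis, its sets of active sites are carried by the flow. Inside such a set the motion is complicated, but its extreme points move with velocity $-v$, up to errors controlled by the Dirichlet form. In Section 2 we put an exponential weight on these extreme points and gain a fixed rate $\gamma_0$, apart from a term of finite rank.

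The rate $\lambda$ may be much larger than $\gamma_0$. In Section 3 we use monotonicity to build a *local* change of norm that recovers almost all of the rate $\lambda$ of a slightly smaller density. The two estimates use different bonds, so the rates add. Section 4 removes the loss in density and proves the spectral gap. Section 5 contains the proofs of the theorems.

Several ingredients come from earlier work. The Fourier–Walsh form of $\mathcal L$ is that of [13, 18]. Exponential weights are classical for Schrödinger operators [7] and travelling waves [16]. Replacing the eigenfunction by a simpler test function follows [8] and [4], and we use the finite approximations of [4]. Section 4 is in the spirit of the quasi-compactness and stability theorems of [9, 11].

**2. The weighted estimate.**

2.1. *Notation.* We write $|x|$ for the supremum norm and $\Lambda_n:=[-n,n]^d\cap\mathbb Z^d$. We fix an integer $r$ with $p(z)=0$ for $|z|>r$. The scalar product and norm of $L^2(\nu_\rho)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $\Pi_n$ is conditional expectation given the configuration in $\Lambda_n$. For local $f$, set
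$$\mathcal D(f):=-\langle f,\mathcal Lf\rangle=\frac12\sum_{x,y}\int c_{x,y}(f^{x,y}-f)^2d\nu_\rho=\frac14\sum_{x,y}p(y-x)\|f^{x,y}-f\|^2 .$$
Let $\mathcal D_m(f)$ be the same sum restricted to $x,y\notin\Lambda_m$.

The exchange of $0$ and $z$ is a finite product of exchanges of pairs $x,y$ with $p(y-x)>0$, and all exchanges preserve $\nu_\rho$. By the triangle inequality and translation, there is $C_z$, independent of $m$ and $\rho$, such that
$$\sum_x\|f^{x,x+z}-f\|^2\le C_z\mathcal D(f),\qquad \sum_{|x|>m+C_z}\|f^{x,x+z}-f\|^2\le C_z\mathcal D_m(f).\tag{2.1}$$

We fix an open interval $I\subset\,]0,1[$ that contains the density of interest and lies at positive distance from $1/2$. Our statements are invariant under automorphisms of $\mathbb Z^d$. A permutation and a reflection make $v_1>0$. Replacing $x_i$ by $x_i+kx_1$ for $i\ge2$, with $k$ large, we may then assume that
$$v_i\ge v_*>0\qquad\text{for all }i\le d\text{ and }\rho\in I.\tag{2.2}$$

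Let $\sigma:=\sqrt{\rho(1-\rho)}$ and $\xi_x:=(\eta(x)-\rho)/\sigma$. The products $\xi_A:=\prod_{x\in A}\xi_x$, for finite $A\subset\mathbb Z^d$, form an orthonormal basis. We write $f=\sum_Af_A\xi_A$, and we abbreviate $B\cup\{x\}$ to $Bx$.

Put $p_\pm(z):=(p(z)\pm p(-z))/2$. The unordered pair $\{x,y\}$ contributes
$$[p_+(y-x)+\sigma p_-(y-x)(\xi_x-\xi_y)](f^{x,y}-f)$$
to $\mathcal Lf$. Since $\sigma\xi_x^2=\sigma+(1-2\rho)\xi_x$, we get
$$\mathcal L\xi_A=\sum_{x\in A,\,y\notin A}\xi_{A\setminus\{x\}}\Big\{p_+(y-x)(\xi_y-\xi_x)-p_-(y-x)\big[2\sigma+(1-2\rho)(\xi_x+\xi_y)-2\sigma\xi_x\xi_y\big]\Big\}.$$
As $\sum_zp_-(z)=0$, the only off-diagonal entries of $\mathcal L$ are
$$\begin{aligned}\langle\xi_{By},\mathcal L\xi_{Bx}\rangle&=p_+(y-x)-(1-2\rho)p_-(y-x),&&x,y\notin B,\ x\ne y,\\ \langle\xi_{Ay},\mathcal L\xi_A\rangle&=-\langle\xi_A,\mathcal L\xi_{Ay}\rangle=2\sigma\sum_{x\in A}p_-(y-x),&&y\notin A.\end{aligned}\tag{2.3}$$

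2.2. *The weight.* Given a positive integer $R$ and $e\in\{\pm e_1,\dots,\pm e_d\}$, define
$$M_e(A):=\max_{x\in A\cup\Lambda_R}e\cdot x,\qquad G(A):=\sum_{i=1}^d\big(M_{e_i}(A)-M_{-e_i}(A)\big).$$
We also view $G$ as the diagonal operator $G\xi_A=G(A)\xi_A$. It vanishes on the range of $\Pi_R$. Since $G(A)$ depends only on $A\setminus\Lambda_R$, the operator $G$ commutes with every operator that acts only on the coordinates in $\Lambda_R$.

For $x\notin B$, call $e\cdot x-M_e(B)$ the *lead* of the pair $(B,x)$ in direction $e$. A set has at most one decomposition $Bx$ with positive lead. Let
$$N_e(f):=\sum_{(B,x):\ |\text{lead}|\le r}f_{Bx}^2 .$$
Then
$$\sum_{(B,x):\ \text{lead}\ge-r}f_{Bx}^2\le\|f\|^2+N_e(f).\tag{2.4}$$
The next lemma says that small leads carry little mass unless the Dirichlet form is large.

LEMMA 2.1. *For each $n\ge1$ there is $C_n$ such that, for every $m$, every $R\ge m+C_n$ and every local $f$,*
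$$N_e(f)\le\frac2n\|f\|^2+C_n\mathcal D_m(f).$$

PROOF. Let $(B,x)$ have lead $k\in[-r,r]$, and set $x_j:=x+(2r+1)je$ for $1\le j\le n$. The pair $(B,x_j)$ has positive lead $k+(2r+1)j$. Hence the set $Bx_j$ determines $B$ and $x_j$, and then the lead determines $k$ and $j$. So the map $(B,x,j)\mapsto Bx_j$ is injective. Now sum the inequality
$$f_{Bx}^2\le\frac2n\sum_{j=1}^nf_{Bx_j}^2+\frac2n\sum_{j=1}^n(f_{Bx_j}-f_{Bx})^2$$
over $(B,x)$. By injectivity, the first term contributes at most $2\|f\|^2/n$. In the second, $f_{Bx_j}-f_{Bx}$ is the coefficient of $\xi_{Bx}$ in $f^{x,x_j}-f$, and $|x|\ge R-r$. We conclude by (2.1). $\square$

LEMMA 2.2. *There are $\theta,\gamma_0>0$, depending only on $p$ and $I$, with the following property. For every $m$ there is $R>m+r$ such that, for all $\rho\in I$ and all local $f$,*
$$\langle f,(e^{\theta G}\mathcal Le^{-\theta G}-\mathcal L)f\rangle\le-\gamma_0\|f\|^2+2\gamma_0\|\Pi_Rf\|^2+\tfrac12\mathcal D_m(f).\tag{2.5}$$

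PROOF. Let $0<\theta\le1$ and $R>m+r$. The constants $C$ below do not depend on $\theta,m,R$ or $\rho$. Sums run over triples $(B,x,y)$ with $x,y\notin B$ and $0<|x-y|\le r$. Put
$$\delta:=G(By)-G(Bx),\qquad\delta':=G(Bxy)-G(Bx).$$
Define $\delta_e,\delta_e'$ in the same way with $M_e$ in place of $G$, so that $|\delta_e|,|\delta'_e|\le r$. By (2.3), the left side of (2.5) equals
$$\begin{aligned}&\sum f_{Bx}f_{By}\big[p_+(y-x)(\cosh\theta\delta-1)-(1-2\rho)p_-(y-x)\sinh\theta\delta\big]\\&\qquad+4\sigma\sum p_-(y-x)f_{Bx}f_{Bxy}\sinh\theta\delta'.\end{aligned}\tag{2.6}$$
Write $N:=\sum_eN_e(f)$.

If $\delta'_e\ne0$, then $(Bx,y)$ has lead in $[1,r]$ and $(B,x)$ has lead at least $-r$. By the Cauchy–Schwarz inequality and (2.4), the second sum in (2.6) is at most $C\theta(N+\sqrt N\|f\|)$.

If $\delta_e\neq0$, then one of $(B,x)$, $(B,y)$ has positive lead, so both have lead at least $-r$. By (2.4) and Taylor's formula, the first sum in (2.6) is therefore at most
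$$-\theta\sum_{i=1}^d(S_{e_i}-S_{-e_i})+C\theta^2(\|f\|^2+N),\qquad S_e:=(1-2\rho)\sum p_-(y-x)\,\delta_e\,f_{Bx}f_{By}.$$

We now evaluate $S_e$. Since $p_-(y-x)\delta_e$ is symmetric in $x$ and $y$,
$$S_e=(1-2\rho)\sum p_-(y-x)\,\delta_e\Big[f_{Bx}^2-\tfrac12(f_{By}-f_{Bx})^2\Big].$$
Only sites $x,y\notin\Lambda_m$ contribute, and $|p_-|\le p_+$. Thus the squared differences contribute $O(\mathcal D_m(f))$.

Suppose that $(B,x)$ has lead greater than $r$. Then every $y$ with $|y-x|\le r$ lies outside $B$, and $\delta_e=e\cdot(y-x)$. The sum over $y$ gives exactly $(e\cdot v)f_{Bx}^2$. The remaining pairs $(B,x)$ contribute $O(N)$. Moreover, every $A$ with $M_e(A)>R$ has a decomposition $Bx$ with nonnegative lead. Either this lead exceeds $r$, or $A$ is counted in $N_e(f)$. Hence
$$S_e=(e\cdot v)\sum_{A:\,M_e(A)>R}f_A^2+O\big(N+\mathcal D_m(f)\big).$$

Every $A\not\subset\Lambda_R$ has $M_e(A)>R$ for some $e$. By (2.2), the expression (2.6) is thus at most
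$$-\theta v_*\big(\|f\|^2-\|\Pi_Rf\|^2\big)+C\theta^2\|f\|^2+C\theta\big(N+\sqrt N\|f\|+\mathcal D_m(f)\big).$$
Apply Lemma 2.1 with a large $n$, depending only on $C$, $d$ and $v_*$. For $R-m$ large enough, it gives
$$C\big(N+\sqrt N\|f\|+\mathcal D_m(f)\big)\le\frac{v_*}4\|f\|^2+C'\mathcal D_m(f),$$
with $C'$ independent of $\theta,m,R$ and $\rho$. Choose $\theta$ with $C\theta\le v_*/4$ and $C'\theta\le1/2$. Then (2.5) holds with $\gamma_0:=\theta v_*/2$. $\square$

The numbers $\theta$ and $\gamma_0$ are fixed from now on.

**3. A local change of norm.** We treat patterns and potentials together. In Sections 3 and 4, $\mathcal A$ is either an increasing pattern or the empty set, and $V\ge0$ is an increasing local function. Both depend only on the sites of $\Lambda$. Set
$$K_tf(\eta):=E_\eta\Big[f(\eta_t)\,e^{-\int_0^tV(\eta_s)ds}\,\mathbb 1_{\{\tau>t\}}\Big],\qquad Z_t=Z_t(\rho):=\int K_t1\,d\nu_\rho .$$
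The adjoint $K_t^*$ is given by the same formula for the dual process. By attractiveness, $K_t1$ and $K^*_t1$ are decreasing functions. The FKG inequality then gives $Z_{t+s}=\langle K_t^*1,K_s1\rangle\ge Z_tZ_s$. Also $Z_t>0$. Therefore
$$\lambda(\rho):=-\lim_{t\to\infty}\frac1t\log Z_t(\rho)\in[0,\infty[\qquad\text{and}\qquad Z_t(\rho)\le e^{-\lambda(\rho)t}.\tag{3.1}$$
The function $\rho\mapsto\lambda(\rho)$ is nondecreasing.

3.1. *Approximation by finite dynamics.* The operator $\mathcal L_n:=\Pi_n\mathcal L\Pi_n$ generates the exclusion process in $\Lambda_n$ with reservoirs. Particles are born at $x$ at rate $\rho\sum_{y\notin\Lambda_n}p(x-y)$, and they die there at rate $(1-\rho)\sum_{y\notin\Lambda_n}p(y-x)$. This process is attractive. For $\Lambda_n\supset\Lambda$, let $K_t^n$ be the corresponding analogue of $K_t$. For local $f$ and $t_0<\infty$, we have, as $n\to\infty$,
$$\sup_{t\le t_0}\|K_t^nf-K_tf\|_\infty=O(e^{-n}),\qquad\sup_{t\le t_0}\|(\mathcal L-\mathcal L_n)K_t^nf\|_\infty\to0.\tag{3.2}$$

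To see this, build both processes from the same Poisson arrows inside $\Lambda_n$. They agree on a given finite set up to time $t_0$, unless a time-ordered chain of adjacent arrows joins $\Lambda_{n-r}^c$ to that set. Such a chain has at least $k\ge n/r-C$ arrows, so this event has probability at most $C(Ct_0)^k/k!$. This proves the first bound.

The first bound, used for $n$ and $n-r$, shows that a flip outside $\Lambda_{n-r}$ changes $K_t^nf$ by $O(e^{-n})$. The second bound follows, because $(\mathcal L-\mathcal L_n)K^n_tf$ involves only $O(n^{d-1})$ such flips.

In particular, $K_tf(\eta)$ is continuous in $(t,\eta)$, and $Z_t(\rho)$ is continuous in $\rho$.

3.2. *Rare decreasing events.* The following lemma is the only place where we use $d\ge3$. Its constant does not depend on the size of the support of the event.

LEMMA 3.1. *Let $d\ge3$, $0<\rho_1<\rho_2<1$ and $\varepsilon>0$. There is $\delta>0$ such that every decreasing local event $\mathcal E$ with $\nu_{\rho_1}(\mathcal E)\le\delta$ satisfies*
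$$\int_{\mathcal E}f^2\,d\nu_\rho\le\varepsilon\big(\|f\|^2+\mathcal D(f)\big)$$
*for all $\rho\in[\rho_2,1[$ and all local $f$.*

PROOF. Assume that $\|f\|=1$, and let $d\mu:=f^2d\nu_\rho$. Take a box containing the supports of $f$ and $\mathcal E$, and list its sites $x_1,\dots,x_n$ in lexicographic order. Let $\mathcal F_i$ be generated by $\eta(x_1),\dots,\eta(x_i)$. Call step $i$ *bad* if
$$\mu(\eta(x_i)=1\,|\,\mathcal F_{i-1})<\rho_1 .$$
On $\mu$-null atoms of $\mathcal F_{i-1}$, call it good. Let $J_i$ be the number of bad steps up to $i$, and fix an integer $k\ge1$.

*Step* 1: *few bad steps.* The function $m_i:=\nu_{\rho_1}(\mathcal E\,|\,\mathcal F_i)$ is decreasing in $\eta(x_i)$. At a good step we therefore have $E_\mu[m_i\,|\,\mathcal F_{i-1}]\le m_{i-1}$. At any step, $(1-\rho_1)m_i\le m_{i-1}$. So $(1-\rho_1)^{J_i}m_i$ is a $\mu$-supermartingale, and
$$\mu(\mathcal E,\ J_n<k)\le(1-\rho_1)^{-k}\nu_{\rho_1}(\mathcal E).\tag{3.3}$$

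*Step* 2: *many bad steps.* We use the Pólya urn flow [14]. Consider the path in $\mathbb N^d$ that starts at $0$ and moves from $z$ to $z+e_j$ with probability $(z_j+1)/(z_1+\dots+z_d+d)$. After $l$ steps, its position is uniform on $\{z\in\mathbb N^d:z_1+\dots+z_d=l\}$. Let $\phi_j(z)$ be the probability that it uses the edge $(z,z+e_j)$. Then $\phi_j(z)\le C(1+|z|)^{1-d}$, so $\phi_j\in\ell^{5/3}(\mathbb Z^d)$ for $d\ge3$. Telescoping along the path gives, for finitely supported $g$,
$$g(x)=\sum_{y,j}\phi_j(y-x)\,\big(g(y)-g(y+e_j)\big).$$

Let $b_i$ be the indicator that step $i$ is one of the first $k$ bad steps. It is $\mathcal F_{i-1}$-measurable. Apply the last identity at $x=x_i$ to $g(y)=\int b_i(\rho-\eta(y))\,d\mu$, which vanishes outside the box. Summing over $i$, we get
$$(\rho-\rho_1)\,k\,\mu(J_n\ge k)\le\sum_i\int b_i(\rho-\eta(x_i))\,d\mu=\sum_{y,j}\int q_{y,j}\,\big(\eta(y+e_j)-\eta(y)\big)f^2\,d\nu_\rho,$$
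where $q_{y,j}:=\sum_ib_i\phi_j(y-x_i)$.

If $\phi_j(y-x_i)\ne0$, then neither $y$ nor $y+e_j$ precedes $x_i$. Hence $q_{y,j}$ does not depend on $\eta(y)$ or $\eta(y+e_j)$. Exchanging these two coordinates, we may replace $f^2$ in the corresponding integral by $\frac12(f^2-(f^{y,y+e_j})^2)$. That integral is thus at most $\|f^{y,y+e_j}-f\|\,\|q_{y,j}f\|$.

Since $\sum_ib_i\le k$, Young's convolution inequality with exponents $5/3$ and $10/9$ gives
$$\Big(\sum_{y,j}q_{y,j}(\eta)^2\Big)^{1/2}\le Ck^{9/10}\qquad\text{for every }\eta .$$
By the Cauchy–Schwarz inequality and (2.1),
$$\mu(J_n\ge k)\le\frac{C\,k^{-1/10}}{\rho_2-\rho_1}\,\mathcal D(f)^{1/2}.\tag{3.4}$$
Choose $k$ so that (3.4) is at most $\frac\varepsilon2(1+\mathcal D(f))$. Then choose $\delta$ so that (3.3) is at most $\varepsilon/2$. $\square$

3.3. *The test function.*

LEMMA 3.2. *Let $d\ge3$, $0<\rho_1<\rho_2<1$ and $\ell<\lambda(\rho_1)$. There are a box $\Lambda_m\supset\Lambda$ and a function $h$, depending only on the sites of $\Lambda_m$, such that*
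$$\langle f,e^{-h}(\mathcal L-V)(e^hf)\rangle\le-\ell\|f\|^2-\tfrac12\mathcal D_m(f)\tag{3.5}$$
*for all $\rho\in[\rho_2,1[$ and all local $f$ vanishing on $\mathcal A$. For $\ell\le0$, (3.5) holds with $h=0$ in every dimension and at every density.*

PROOF. The last assertion follows from the definition of $\mathcal D$. So let $0<\ell<\ell'<\lambda(\rho_1)$, and choose $\varepsilon\in\,]0,1/2[$ with
$$(1-\varepsilon)(\ell'-\varepsilon)-\varepsilon\ge\ell.$$

*Step* 1: *two supersolutions.* Let $u_t:=K_t^n1$, with reservoirs at density $\rho_1$. For $t_0\ge1$, set
$$w:=\int_0^{t_0}e^{\ell't}u_t\,dt.$$
Then $w=0$ on $\mathcal A$. On $\mathcal A^c$, $w$ is bounded below by a positive constant, uniformly for large $n$, since with positive probability no arrow touches $\Lambda$ during $[0,1]$. On $\mathcal A^c$ we have
$$(\mathcal L_n-V)w=\int_0^{t_0}e^{\ell't}\,\partial_tu_t\,dt=e^{\ell't_0}u_{t_0}-1-\ell'w.$$
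This is nonpositive because $\partial_tu_t\le0$. It is at most $-\ell'w$ wherever $u_{t_0}\le e^{-\ell't_0}$.

Define $u_t^*$ and $w^*$ in the same way for the dual process, and let
$$\mathcal E:=\{\max(u_{t_0},u^*_{t_0})>e^{-\ell't_0}\}.$$
This is a decreasing local event. By Markov's inequality, (3.1) and (3.2),
$$\limsup_{n\to\infty}\nu_{\rho_1}(\mathcal E)\le2e^{-(\lambda(\rho_1)-\ell')t_0}.$$
Take $t_0$ large, and then $n$ large. By Lemma 3.1, applied to $|f|$,
$$\ell'\int_{\mathcal E}f^2\,d\nu_\rho\le\varepsilon\big(\|f\|^2+\mathcal D(|f|)\big).\tag{3.6}$$
By (3.2), we may also assume that, on $\mathcal A^c$,
$$\max\Big(\frac{\mathcal Lw}w,\frac{\mathcal L^*w^*}{w^*}\Big)\le V-\ell'+\varepsilon+\ell'\mathbb 1_{\mathcal E}.\tag{3.7}$$
We set $m:=n$ and
$$h:=\frac{1-\varepsilon}2\log\frac w{w^*}\quad\text{on }\mathcal A^c,\qquad h:=0\quad\text{on }\mathcal A.$$

*Step* 2: *the quadratic form.* For a given pair $(x,y)$, we write $g'$ for $g^{x,y}$. Since $\int\mathcal L(f^2)\,d\nu_\rho=0$,
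$$\langle f,e^{-h}\mathcal L(e^hf)\rangle=\sum_{x,y}\int c_{x,y}\,\Gamma\,d\nu_\rho,\qquad\Gamma:=ff'e^{h'-h}-\tfrac12(f^2+f'^2).$$
Put
$$X:=\frac{f^2}2\Big(\frac{w'}w-1\Big)+\frac{f'^2}2\Big(\frac{w^*}{(w^*)'}-1\Big),$$
where a term is read as zero when its factor $f^2$ or $f'^2$ vanishes. We claim that
$$\Gamma\le(1-\varepsilon)X-\frac\varepsilon2(|f'|-|f|)^2-\frac14(f'-f)^2\,\mathbb 1_{\{x,y\notin\Lambda_m\}}.\tag{3.8}$$

If $x,y\notin\Lambda_m$, then $X=0$ and $\Gamma=-\frac12(f'-f)^2$, so (3.8) holds. Consider the other pairs. If $ff'=0$, then (3.8) follows from $X\ge-\frac12(f^2+f'^2)$. If $ff'\ne0$, let $\kappa:=\big(w'w^*/(w(w^*)')\big)^{1/2}$. Then (3.8) follows from
$$e^{h'-h}=\kappa^{1-\varepsilon}\le(1-\varepsilon)\kappa+\varepsilon\qquad\text{and}\qquad|ff'|\,\kappa\le X+\tfrac12(f^2+f'^2).$$

Exchanging $\eta(x)$ and $\eta(y)$ in the second term of $X$ gives
$$\sum_{x,y}\int c_{x,y}X\,d\nu_\rho=\frac12\int_{\mathcal A^c}f^2\Big(\frac{\mathcal Lw}w+\frac{\mathcal L^*w^*}{w^*}\Big)d\nu_\rho .$$
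By (3.7), (3.8) and $V\ge0$, the left side of (3.5) is therefore at most
$$-(1-\varepsilon)(\ell'-\varepsilon)\|f\|^2+\ell'\int_{\mathcal E}f^2d\nu_\rho-\varepsilon\mathcal D(|f|)-\tfrac12\mathcal D_m(f).$$
We conclude by (3.6). $\square$

**4. The spectral gap.** Let $\mathbb H$ be the Hilbert space of formal series $f=\sum_Af_A\xi_A$ with
$$\sum_Ae^{2\theta G(A)}f_A^2<\infty.$$
Changing $R$ changes $G$ by a bounded function, so it only replaces the norm by an equivalent one. Multiplication by a local function is bounded on $\mathbb H$, since it commutes with $G$ when $R$ is large. The projections $\Pi_n$ act on $\mathbb H$, and $\Pi_nf\to f$. We write $\langle1,f\rangle:=f_\emptyset$.

PROPOSITION 4.1. *Let $\rho\in I$ and $\lambda=\lambda(\rho)$. Assume that $d\ge3$, or that $\lambda<\gamma_0$. Then $K_t$ extends to a semigroup of bounded operators on $\mathbb H$. There are a projection $Q$ of finite rank and constants $C,\gamma>0$ such that*
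$$\|e^{\lambda t}K_t-Q\|_{\mathbb H\to\mathbb H}\le Ce^{-\gamma t}\qquad\text{and}\qquad\langle1,Q1\rangle>0.$$
*If $\mathcal A=\emptyset$, then $Q$ has rank one.*

The proof occupies the rest of this section.

4.1. *Adding the two rates.* Let $\ell,m,h$ satisfy (3.5), and take $R$ from Lemma 2.2. Set $\alpha:=\ell+\gamma_0$ and
$$\|g\|_+:=\|e^{\theta G}e^{-h}g\|,\qquad\|g\|_-:=\|e^{-\theta G}e^hg\|.$$
The first is an equivalent Hilbert norm on $\mathbb H$. For $g,\varphi\in L^2(\nu_\rho)$, we have $|\langle g,\varphi\rangle|\le\|g\|_-\|\varphi\|_+$.

The jumps with an endpoint in $\Lambda_m$ act inside $\Lambda_R$, so they commute with $G$, as do $V$ and $e^{\pm h}$. The other jumps commute with $e^{\pm h}$. Consequently,
$$\mathcal M:=e^{\theta G}e^{-h}(\mathcal L-V)e^he^{-\theta G}=e^{-h}(\mathcal L-V)e^h+\big(e^{\theta G}\mathcal Le^{-\theta G}-\mathcal L\big).$$
Adding (2.5) and (3.5), we obtain, for local $f$ vanishing on $\mathcal A$,
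$$\langle f,\mathcal Mf\rangle\le-\alpha\|f\|^2+2\gamma_0\|\Pi_Rf\|^2.\tag{4.1}$$

Let $\varphi$ be local, let $n$ be large, and put $f_t:=e^{\theta G}e^{-h}K_t^n\varphi$, with reservoirs at density $\rho$. Both $\Pi_n$ and $\mathbb 1_{\mathcal A^c}$ commute with $G$ and $e^{\pm h}$, and both fix $f_t$. Hence $\partial_t\|f_t\|^2=2\langle f_t,\mathcal Mf_t\rangle$. Also $\Pi_Rf_t=e^{-h}\Pi_RK_t^n\varphi$. Integrate (4.1) and let $n\to\infty$, using (3.2) and Fatou's lemma. We get $\|K_t\varphi\|_+\le e^{Ct}\|\varphi\|_+$ and
$$\|K_t\varphi\|_+^2\le e^{-2\alpha t}\|\varphi\|_+^2+C\int_0^te^{-2\alpha(t-s)}\|\Pi_RK_s\varphi\|^2\,ds.\tag{4.2}$$

Thus $K_t$ and (4.2) extend to $\mathbb H$. On $\mathbb H\cap L^2(\nu_\rho)$ the extension agrees with the original operator, since $\Pi_nf\to f$ in both spaces. It follows that the extensions form a semigroup.

The adjoint of $\mathcal M$ has the same quadratic form as $\mathcal M$. So (4.2) also holds for $K_t^*$ and $\|\cdot\|_-$.

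On the range of $\Pi_R$, the $L^1$ and $L^2$ norms are equivalent. Hence $\|\Pi_RK_s\varphi\|\le C\|\varphi\|_\infty Z_s$, and likewise for $K_s^*$. For local $\varphi$, we conclude that
$$\|K_t\varphi\|_+^2+\|K_t^*\varphi\|_-^2\le C_\varphi Y_t,\qquad Y_t:=e^{-2\alpha t}+\int_0^te^{-2\alpha(t-s)}Z_s^2\,ds.\tag{4.3}$$
The constants are uniform on compact sets of densities in $I$ for which (3.5) holds.

4.2. *Removing the loss in density.*

LEMMA 4.2. *Under the assumptions of Proposition 4.1, we can choose $\ell,m,h$ so that $\alpha>\lambda(\rho)$.*

PROOF. If $\lambda(\rho)<\gamma_0$, take $\ell=0$. Otherwise $d\ge3$. Let $\lambda_-$ be the left limit of $\lambda(\cdot)$ at $\rho$. Choose $\rho_1<\rho_2<\rho$ in $I$, and $\ell$, such that
$$\lambda_--\gamma_0<\ell<\lambda(\rho_1),$$
and apply Lemma 3.2. Then $\alpha>\lambda_-$. It remains to show that $\lambda_-=\lambda(\rho)$.

At every density $\rho'\in[\rho_2,\rho]$, (4.3) gives
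$$Z_{t+s}^2=\langle K_t^*1,K_s1\rangle^2\le CY_tY_s,$$
with the same $C$. Since $e^{2\alpha u}Y_u$ is nondecreasing in $u$ and $Y_0=1$,
$$Y_{t+s}=e^{-2\alpha s}Y_t+\int_0^se^{-2\alpha(s-u)}Z_{t+u}^2\,du\le(1+Cs)Y_tY_s.$$
Thus $Z_{ns}^2\le CY_{ns}\le C\big((1+Cs)Y_s\big)^n$. Letting $n\to\infty$, we get
$$e^{-2\lambda(\rho')s}\le(1+Cs)Y_s(\rho').$$
Now keep $s$ fixed and let $\rho'\uparrow\rho$. By continuity of $Y_s(\cdot)$ and (3.1),
$$e^{-2\lambda_-s}\le(1+Cs)Y_s(\rho)\le(1+Cs)(1+s)\,e^{-2s\min(\alpha,\lambda(\rho))}.$$
Letting $s\to\infty$ yields $\lambda_-\ge\min(\alpha,\lambda(\rho))$. As $\alpha>\lambda_-$, we have $\lambda_-=\lambda(\rho)$. $\square$

4.3. *Proof of Proposition* 4.1. We make the choice of Lemma 4.2 and use the norm $\|\cdot\|_+$.

*Step* 1: *quasi-compactness.* For $n\ge R$, the operators $\mathrm{Id}-\Pi_n$ are orthogonal projections, and they tend strongly to zero. Since $\Pi_RK_s$ has finite rank, $\Pi_RK_s(\mathrm{Id}-\Pi_n)$ tends to zero in norm. By (4.2) and dominated convergence,
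$$\limsup_{n\to\infty}\|K_1-K_1\Pi_n\|_{\mathbb H\to\mathbb H}\le e^{-\alpha}<e^{-\lambda}.$$
As $K_1\Pi_n$ has finite rank, the essential spectral radius of $K_1$ is smaller than $e^{-\lambda}$.

Let $Q$ be the Riesz projection of $K_1$ for the part of its spectrum in $\{|z|\ge e^{-\lambda}\}$. It is real, has finite rank and commutes with every $K_t$. For some $\gamma>0$,
$$\|K_t(\mathrm{Id}-Q)\|_{\mathbb H\to\mathbb H}\le Ce^{-(\lambda+\gamma)t}.\tag{4.4}$$
Since $Z_t=\langle1,K_t1\rangle$ decays at rate exactly $\lambda$, we have $Q\neq0$.

Let $F$ be the range of $Q$, and let $U_t$ be the restriction of $e^{\lambda t}K_t$ to $F$. Local functions are dense and $F$ is finite-dimensional, so every element of $F$ equals $Q\varphi$ for some local $\varphi$. By (3.1), $Y_t\le Ce^{-2\lambda t}$. Then (4.3) shows that $\{U_t\}$ is bounded.

Hence $U_1$ is diagonalizable over $\mathbb C$, with eigenvalues of modulus one. It follows that $U_0=\mathrm{Id}$, and that $U_{n_j}\to\mathrm{Id}$ along some integers $n_j\to\infty$. Moreover, $t\mapsto U_t$ is continuous. Indeed, the coefficients of $K_tf$ are continuous in $t$ for local $f$, and hence, by density, for all $f\in\mathbb H$.

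*Step* 2: $U_t=\mathrm{Id}$. For $f\in\mathbb H$, write $f\ge0$ if $\Pi_nf\ge0$ for all $n$. This cone is the closure of the nonnegative local functions, and $K_t$ preserves it. So does $Q=\lim_je^{\lambda n_j}K_{n_j}$. Both $U_t$ and $U_t^{-1}=\lim_jU_{n_j-t}$ preserve $F^+:=\{u\in F:u\ge0\}$.

The mass $\langle1,\cdot\rangle$ is strictly positive on $F^+\setminus\{0\}$, so by compactness it is comparable to the norm on $F^+$. For local $\varphi$ we have $\pm Q\varphi\le\|\varphi\|_\infty Q1$. Thus every element of $F$ is dominated by a multiple of $Q1$. In particular $Q1\ne0$, and so $\langle1,Q1\rangle>0$.

We next show that $F$ is a vector lattice. Let $u\in F$, and let $w\in F$ be any element with $w\ge\pm u$. Then $\Pi_nw\ge|\Pi_nu|$, so
$$Q\Pi_nw\ \ge\ Q|\Pi_nu|\ \ge\ \pm Q\Pi_nu.$$
The outer terms converge to $w$ and $\pm u$. The middle term has bounded mass, so it has a limit point, which we may choose independently of $w$. This limit point is the least upper bound of $u$ and $-u$ in $F$.

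By Yudin's theorem ([17], Section II.3), a finite-dimensional vector lattice with closed cone has a basis $u_1,\dots,u_k$ whose nonnegative combinations form the cone. Each $U_t$ is an automorphism of $F^+$, so it permutes the rays spanned by the $u_j$. By continuity it fixes each ray. Thus $U_tu_j=e^{\omega_jt}u_j$ with $\omega_j$ real. Since the eigenvalues of $U_1$ have modulus one, $\omega_j=0$. With (4.4), this proves the stated convergence.

*Step* 3: *rank one when $\mathcal A=\emptyset$.* Steps 1 and 2 apply to $V=0$ in every dimension, since then $\lambda=0$. So $e^{t\mathcal L}$ converges on $\mathbb H$. The stationary process is ergodic: an invariant function in $L^2(\nu_\rho)$ has zero Dirichlet form, so it is exchangeable, and hence constant by the Hewitt–Savage law. Testing against local functions identifies the limit:
$$e^{t\mathcal L}f\to\langle1,f\rangle\,1\qquad\text{for }f\in\mathbb H.\tag{4.5}$$

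For general $V$, the operator $K_t-e^{-t\|V\|_\infty}e^{t\mathcal L}$ preserves the cone. Hence
$$u_1=e^{\lambda t}QK_tu_1\ \ge\ e^{(\lambda-\|V\|_\infty)t}\,Qe^{t\mathcal L}u_1 .$$
By (4.5), $Qe^{t\mathcal L}u_1\to\langle1,u_1\rangle Q1$. All coordinates of this limit in the basis $u_1,\dots,u_k$ are strictly positive, because multiples of $Q1$ dominate $F$. Taking $t$ large, we see that all coordinates of $u_1$ are strictly positive. Therefore $k=1$. $\square$

**5. Proofs of the theorems.**

5.1. *Proof of Theorem* 1.1. Apply Proposition 4.1 with $V=0$, and set $c:=\langle1,Q1\rangle>0$. Then
$$e^{\lambda t}P_{\nu_\rho}(\tau>t)=\langle1,e^{\lambda t}K_t1\rangle=c+O(e^{-\gamma t}),$$
and $c\le1$ by (3.1). This is (i). If $\lambda$ were zero, we would have $P_{\nu_\rho}(\tau=\infty)=c>0$. This contradicts ergodicity, since $\nu_\rho(\mathcal A)>0$.

For local $\varphi$,
$$\int\varphi\,dT_t(\nu_\rho)=\frac{\langle1,K_t\varphi\rangle}{Z_t}=\frac{\langle1,Q\varphi\rangle}c+O(e^{-\gamma t}).$$
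As $\Omega$ is compact, $T_t(\nu_\rho)$ converges weakly to a probability measure $\mu_\rho$. Since $K_s\varphi$ is continuous,
$$\int K_s\varphi\,d\mu_\rho=\lim_{t\to\infty}\frac{\langle1,K_{t+s}\varphi\rangle}{Z_t}=e^{-\lambda s}\int\varphi\,d\mu_\rho .$$
This proves (ii).

For (iii), the operator $B:=\varphi_0K_{s_1}\varphi_1K_{s_2-s_1}\cdots K_{s_k-s_{k-1}}\varphi_k$ is bounded on $\mathbb H$. By the Markov property and Proposition 4.1, the conditional expectation equals
$$\frac{\langle1,K_aBK_{t-a-s_k}1\rangle}{Z_t}=\frac{e^{\lambda s_k}}c\,\langle1,QBQ1\rangle+O\big(e^{-\gamma\min(a,t-a)}\big).$$
The limits form a consistent family of laws that depend only on time differences. By Kolmogorov's extension theorem, they define a stationary process $\{\hat\eta_s\}$. $\square$

5.2. *Proof of Theorem* 1.2. To leave $\mathcal A$, a particle must jump from a site of $\Lambda$. By stationarity, the expected number of entrances into $\mathcal A$ during $[0,1]$ equals the expected number of exits, which is at most $|\Lambda|\nu_\rho(\mathcal A)$. Thus
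$$P_{\nu_\rho}(\tau\le1)\le(1+|\Lambda|)\,\nu_\rho(\mathcal A)\le2\varepsilon_0.$$
By (3.1), $\lambda\le-\log(1-2\varepsilon_0)$. This is smaller than $\gamma_0$ for small $\varepsilon_0$. Here $\gamma_0$ depends only on $p$ and $I$, and we may take $I=\,]0,\frac12-\delta[$ or $I=\,]\frac12+\delta,1[$. Proposition 4.1 now applies, and the proof in Section 5.1 is unchanged. $\square$

5.3. *Proof of Theorem* 1.3. We may assume that $V\ge0$. On $\mathbb H$, the semigroup $e^{t\mathcal L}$ is weakly continuous, hence strongly continuous, and multiplication by $V$ is bounded. The Dyson series therefore defines $e^{t(\mathcal L+\beta V)}$ as an entire function of $\beta$. The left side of (1.3) equals $\langle1,e^{t(\mathcal L+\beta V)}1\rangle$.

Let $\beta_0\le0$ if $d\ge3$, and let $\beta_0=0$ if $d\le2$. Apply Proposition 4.1 with $\mathcal A=\emptyset$ and the potential $-\beta_0V$. It shows that $e^{\mathcal L+\beta_0V}$ has a positive, algebraically simple eigenvalue, and that the rest of its spectrum lies in a strictly smaller disc.

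By analytic perturbation theory ([10], Chapter VII), this persists for $\beta$ near $\beta_0$, with an analytic eigenvalue $e^{\Phi(\beta)}$ and an analytic rank-one projection $Q(\beta)$. For real $\beta$, the semigroup acts on the range of $Q(\beta)$ as multiplication by $e^{t\Phi(\beta)}$. This gives (1.3) near $\beta_0$, with $c(\beta):=\langle1,Q(\beta)1\rangle>0$.

For $d\ge3$ and $\beta_0>0$, exchange particles and holes. The process $\zeta_t:=1-\eta_t$ has jump law $p(-\,\cdot)$ and density $1-\rho$, so it satisfies (1.2). The function $\zeta\mapsto-V(1-\zeta)$ is increasing, and the previous case applies to it.

Since (1.3) determines $\Phi$ and $c$, the local definitions agree, and both functions are analytic on $\mathbb R$. In particular, $\Phi$ is finite and differentiable everywhere. The Gärtner–Ellis theorem then gives the large deviation principle. Finally, the Legendre transform of a differentiable convex function on $\mathbb R$ is strictly convex on its domain. $\square$
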